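# A short construction of mixing $C^r$ interval maps without a measure of maximal entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruette proved that for every finite $r$ there is a topologically mixing $C^r$ map of the interval, and of the circle, with no measure of maximal entropy. We give a short, self-contained proof. The map is assembled from rescaled copies of one function. Mixing follows from a convexity argument, and the absence of a maximal measure from a weighted count of itineraries.

## 1. Introduction

A *measure of maximal entropy* of a map $f$ is an invariant Borel probability measure $\mu$ with $h_\mu(f)=h_{\rm top}(f)$.

### Known results

Such measures exist for piecewise monotone interval maps of positive entropy (Hofbauer [10]) and for $C^\infty$ maps (Newhouse [13]). They also exist for $C^r$ interval maps, $r>1$, with $h_{\rm top}(f)>\frac1r\log\|f'\|_\infty$ (Burguet [2], improving Buzzi and Ruette [5]).

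The first $C^r$ systems without such a measure are Misiurewicz's diffeomorphisms in dimension four [11]. On the interval, Gurevich and Zargaryan [9] gave a mixing example that is not $C^1$, and Buzzi [3, Appendix A] gave $C^r$ examples that are not transitive. Ruette [14] obtained examples that are both $C^r$ and mixing. To my knowledge, hers is the only published proof of this result. Buzzi's later surface diffeomorphisms [4], analysed through Lyapunov exponents, are not transitive.

We prove Ruette's theorem together with its supplementary conclusions, which she obtained for $\lambda\ge14$.

**Theorem.** *Let $r\ge1$ be an integer and let $\lambda\ge8$ be real. There is a map $f\colon[0,1]\to[0,1]$ with the following properties.*

* **(a)** *$f$ is $C^r$, it is $C^\infty$ away from one point, and $\|f'\|_\infty=\lambda^r$. It fixes $0$ and $1$ and is affine with slope $\lambda^r$ near both.*
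* **(b)** *For every nondegenerate interval $J$, we have $f^n(J)=[0,1]$ for all large $n$.*
* **(c)** *Every invariant probability measure $\mu$ satisfies $h_\mu(f)<\log\lambda$.*
* **(d)** *The topological entropy and the local entropy of $f$ both equal $\log\lambda$.*

*In particular, $f$ is topologically mixing and has no measure of maximal entropy. The same holds for the $C^r$ circle map obtained by identifying $0$ and $1$.*

### What is new

The construction and the proof are new. The source of entropy is the same as in [3, 14]: a sequence of horseshoes whose orbits spend longer and longer near a repelling fixed point. Each of the three main steps is simplified.

1. **Construction.** In [14], two families of interpolating functions are fitted to quadratic and affine pieces, with matching derivatives and uniform bounds. Here the pieces come from one function that is flat at its endpoints, so they join smoothly by themselves. The oscillating blocks are adjacent, so no connecting pieces are needed.

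2. **Mixing.** In [14], the growth of intervals is estimated separately near each type of extremum and on the regions in between. Here one convexity argument treats all critical points at once, and no expansion rate is estimated.

3. **No maximal measure.** The proof in [14] uses an isomorphism with a countable Markov shift, a second interval map with a strictly larger graph, and theorems of Salama and Gurevich. Here inequality (7) is proved directly, without the theory of Markov shifts.

Using the Schwarzian derivative to exclude intervals on which all iterates are monotone is a classical idea (Singer [15], Guckenheimer [7], Misiurewicz [12]). For its use with flat critical points, see Benedicks and Misiurewicz [1]. Inequality (6) expresses transience in the sense of Vere-Jones [16], and Section 4 proves by hand the corresponding special case of Gurevich's theorem [8].

### Facts used

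Besides calculus, we use three textbook facts about a continuous map of a compact metric space [6, 17].

* The variational principle: $h_{\rm top}(f)=\sup_\mu h_\mu(f)$.
* The function $\mu\mapsto h_\mu(f)$ is affine.
* The Kolmogorov–Sinai theorem: if $\eta$ is a countable Borel partition with $H_\mu(\eta)<\infty$ whose itineraries separate the points of a set of full measure, then $h_\mu(f)=\lim_N\frac1NH_\mu\big(\bigvee_{i<N}f^{-i}\eta\big)$.

## 2. The map, and proof of (a)

Where $g'\neq0$, the Schwarzian derivative of a smooth function $g$ is $Sg=(g''/g')'-\frac12(g''/g')^2$. Direct differentiation gives

$$
S(g\circ h)=(Sg\circ h)\,(h')^2+Sh,
\qquad
\big(|g'|^{-1/2}\big)''=-\tfrac12\,|g'|^{-1/2}\,Sg. \tag{1}
$$

So the condition $Sg\le0$ is preserved by composition and by affine rescaling, and it makes $|g'|^{-1/2}$ convex.

### The profile

Define $V$ on $(-1,1)$ by

$$
V(x)=0\quad\text{for }|x|\le\tfrac12,
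\qquad
V(x)=\frac{e^{-1/(|x|-1/2)}}{1-|x|}\quad\text{for }\tfrac12<|x|<1.
$$

This function is even and $C^\infty$. It is convex, because on $(\frac12,1)$ it is a product of two positive, increasing, convex functions. Near $\pm1$, it exceeds a positive multiple of $1/(1-|x|)$, while each of its derivatives is bounded by a power of $1/(1-|x|)$. Hence $e^{-V}$ and all its derivatives tend to $0$ at $\pm1$.

Put
$$\theta(x)=K\int_0^xe^{-V(t)}\,dt,$$
with $K$ chosen so that $\theta(1)=1$. Then $1<K<2$, and $\theta$ is an increasing $C^\infty$ bijection of $[-1,1]$ such that:

* all derivatives of $\theta$ vanish at $\pm1$;
* $\theta(x)=Kx$ for $|x|\le\frac12$;
* $0<\theta'\le K$ and $S\theta=-V''-\frac12(V')^2\le0$ on $(-1,1)$.

### Definition of $f$

Set
$$
\Lambda=\lambda^r,\qquad a_0=1,\qquad a_n=K\Lambda^{-n}\ \ (n\ge1),\qquad c=a_1<\tfrac14 .
$$
On the two end intervals, define
$$
f(x)=\theta(x/c),\qquad f(1-x)=1-f(x)\qquad(0\le x\le c).
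$$
Thus $f$ increases from $0$ to $1$ on each of $[0,c]$ and $[1-c,1]$, and $f(x)=\Lambda x$ on $[0,c/2]$.

In between, $f$ descends from $1$ to $0$ along an oscillating staircase. Cut $[c,1-c)$, from left to right, into adjacent closed intervals $W_0,W_1,\dots$ of lengths
$$
|W_n|=\frac{1-2c}{(n+1)(n+2)}.
$$
Let $M_n$ be the largest odd integer not exceeding $\lambda^n/(n+1)^3$. Since $\lambda\ge8$ and $2^n\ge n+1$, we have $M_n\ge1$. Cut $W_n$ into $M_n$ closed intervals of equal length $\ell_n$, called *laps*.

On the successive laps of $W_n$, let $f$ go from $a_n$ down to $a_{n+1}$, back up to $a_n$, and so on. On each lap, its graph is that of $\theta$ after affine changes of the two coordinates. As $M_n$ is odd, $f$ ends $W_n$ at the value $a_{n+1}$, which is the value at which it starts $W_{n+1}$.

### Smoothness

At the endpoints of the laps, all one-sided derivatives vanish. So $f$ is $C^\infty$ away from $1-c$. It is continuous at $1-c$ because $a_n\to0$. By construction,

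$$
1\ge\ell_n\ge\frac{n+1}{4\lambda^n},
\qquad
|f^{(k)}|\le2^{k-1}\|\theta^{(k)}\|_\infty\,a_n\ell_n^{-k}\ \text{ on }W_n\quad(k\ge1). \tag{2}
$$

For $1\le k\le r$ we have
$$a_n\ell_n^{-k}\le a_n\ell_n^{-r}\le 2\cdot4^r(n+1)^{-r}\longrightarrow0.$$
Thus $f',\dots,f^{(r)}$ tend to $0$ at $1-c$ from the left. They also do so from the right, since $\theta$ is flat at $1$. By the mean value theorem, $f$ is $C^r$.

Since $a_n\le(n+1)\lambda^{-n}$, (2) gives $|f'|\le4K<\Lambda$ on every $W_n$. On the end intervals $|f'|\le K/c=\Lambda$, with equality near $0$ and $1$. This proves (a). ∎

### Notation

Let
$$
A_n=(a_{n+1},a_n),\qquad P=\{0\}\cup\{a_n:n\ge0\},\qquad Q=\bigcup_{n\ge0}f^{-n}(P).
$$
The set $P$ is closed, and the $A_n$ are the components of its complement. Note that $A_0=(c,1)$. For $n\ge0$ we have $f(a_{n+1})=a_n$ and $f(1-a_{n+1})=1-a_n$, so

$$
f(A_{n+1})=A_n,\qquad f(1-A_{n+1})=1-A_n. \tag{3}
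$$

In particular $f(P)\subset P$, and $Q$ is the set of points whose orbits land on $0$ or $1$. It contains all the points $1-a_n$.

The endpoints of the laps and the point $1-c$ lie in $f^{-1}(P)$. So outside $f^{-1}(P)$ the map $f$ is smooth, with $f'\ne0$ and $Sf\le0$. Since $f(P)\subset P$, (1) shows that

$$
|(f^n)'|^{-1/2}\ \text{ is finite and convex on each component of }[0,1]\setminus f^{-n}(P). \tag{4}
$$

## 3. Mixing: proof of (b)

It suffices to prove that $Q$ is dense. Indeed, $f$ is not constant on any nondegenerate interval. So if $Q$ is dense, some iterate of any nondegenerate interval is a nondegenerate interval containing $0$ or $1$. That iterate contains $[0,a_m]$ or $[1-a_m,1]$ for some $m$, and $f^m$ maps both of these onto $[0,1]$.

Suppose that $Q$ is not dense, and let $J=(u,v)$ be a component of $[0,1]\setminus\overline Q$. Each $J_n=f^n(J)$ is an interval disjoint from $Q$.

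**Step 1: $\operatorname{dist}(J_n,P)\to0$.** Let $(u_n,v_n)$ be the component of $[0,1]\setminus f^{-n}(P)$ containing $J$. The sets $f^{-n}(P)$ increase to $Q$, so $u_n\to u$ and $v_n\to v$.

By the mean value theorem, there is $\xi\in J$ with $|(f^n)'(\xi)|\le1/|J|$. A convex function on $(u_n,v_n)$ is bounded below by its value at $\xi$ on at least one of $(u_n,\xi]$ and $[\xi,v_n)$. By (4), we therefore have $|(f^n)'|\le1/|J|$ on one of these two intervals. As $f^n(u_n)$ and $f^n(v_n)$ belong to $P$,
$$
\operatorname{dist}(J_n,P)\le\frac{\max(u-u_n,\ v_n-v)}{|J|}\longrightarrow0.
$$

**Step 2: a contradiction.** If $J_n$ meets $(1-c,1]$, then it lies in $1-A_m$ for some $m\ge1$, because it avoids $Q$. By (3), $J_{n+m-1}$ then lies in $1-A_1$, which is at positive distance from $P$. By Step 1, this happens for only finitely many $n$.

Consequently, for all large $n$, the interval $J_n$ misses $U=f^{-1}((1-c,1])$. The set $U$ is a neighbourhood in $[0,1]$ of both endpoints of $A_0$, so $A_0\setminus U$ is at positive distance from $P$. By Step 1 again, $J_n\subset A_0$ for only finitely many $n$.

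But every $J_n$ lies in some $A_m$, and then $J_{n+m}\subset A_0$ by (3). This contradiction proves (b). ∎

## 4. The strict entropy bound: proof of (c)

The sets $f^{-n}\{0,1\}$ increase to $Q$, so an invariant measure gives no mass to $Q\setminus\{0,1\}$. Every invariant probability measure is therefore a convex combination of $\delta_0$, $\delta_1$ and an invariant measure carried by $X=[0,1]\setminus Q$. Since entropy is affine, we may assume that $\mu(X)=1$.

**Return times.** Call the components of $A_0\setminus f^{-1}(P)$ *branches*. Each branch $B$ is mapped monotonically onto some $A_n$. By (3), its points first return to $A_0$ at time $\tau(B)=n+1$. Exactly $M_n+1$ branches have return time $n+1$: the interiors of the laps of $W_n$, and one subinterval of $(1-c,1)$.

The set $f^{-1}(A_n)$ is the disjoint union of these branches and $A_{n+1}$. By invariance, these branches have total measure $\mu(A_n)-\mu(A_{n+1})$. Since $\sum_n\mu(A_n)=1$, telescoping gives $\mu(A_n)=\sum_{\tau(B)>n}\mu(B)$. Summing over $n$ gives Kac's formula:

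$$
\sum_B\tau(B)\mu(B)=1,\qquad\text{and hence}\qquad\mu(A_0)=\sum_B\mu(B)>0. \tag{5}
$$

**Itineraries.** The interval $L=(0,c)$ and the branches define a partition $\eta$ of $X$. We regard its elements as letters. In an itinerary, each branch $B$ is followed by exactly $\tau(B)-1$ letters $L$, and then by another branch.

Itineraries separate the points of $X$. Indeed, each letter is an interval on which $f$ is monotone. If $x<y$ had the same itinerary, every $f^n([x,y])$ would lie in a single letter, contrary to (b).

**Weights.** Put $w(L)=1$ and $w(B)=2\lambda^{-\tau(B)}$. Since $M_n+1\le2\lambda^n/(n+1)^3$,

$$
\sum_Bw(B)=2\sum_{n\ge0}\frac{M_n+1}{\lambda^{n+1}}\le\frac4\lambda\sum_{n\ge0}\frac1{(n+1)^3}<\frac8\lambda\le1. \tag{6}
$$

Identify each nonempty element $C$ of $\eta_N=\bigvee_{i<N}f^{-i}\eta$ with its word of length $N$. Define the weight of a word to be the product of the weights of its letters. We claim that
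$$\sum_{C\in\eta_N}w(C)\le N+1.$$

To see this, fix $j\in\{0,\dots,N\}$ and consider the words of $\eta_N$ that begin with exactly $j$ letters $L$. For these words, the first $i$ letters determine whether the next letter is $L$ or a branch. In either case, by (6), the possible next letters have total weight at most $1$. By induction on $i$, the prefixes of length $i$ have total weight at most $1$. Taking $i=N$ and summing over $j$ proves the claim.

**Conclusion.** The inequality $\log x\le x-1$ gives $-s\log s\le-s\log t+t-s$ for $s\ge0$ and $t>0$. Apply this with $s=\mu(C)$ and $t=w(C)/(N+1)$, and sum over $C\in\eta_N$. Using the claim, then invariance, then (5), we obtain

$$
\begin{aligned}
H_\mu(\eta_N)&\le\log(N+1)-\sum_C\mu(C)\log w(C)\\
&=\log(N+1)-N\sum_B\mu(B)\log w(B)\\
&=\log(N+1)+N\big(\log\lambda-\mu(A_0)\log2\big).
\end{aligned}
$$

In particular $H_\mu(\eta)<\infty$. The Kolmogorov–Sinai theorem now gives

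$$
h_\mu(f)\le\log\lambda-\mu(A_0)\log2<\log\lambda. \tag{7}
$$

This proves (c). ∎

## 5. Horseshoes: proof of (d)

Let $d_N(x,y)=\max_{0\le i<N}|f^i(x)-f^i(y)|$. A set is $(N,\delta)$-separated if its points are at mutual $d_N$-distance greater than $\delta$. Let $s(N,\delta,\varepsilon)$ be the largest size of such a set contained in a $d_N$-ball of radius $\varepsilon$. The local entropy is
$$
h_{\rm loc}(f)=\lim_{\varepsilon\to0}\ \lim_{\delta\to0}\ \limsup_{N\to\infty}\frac1N\log s(N,\delta,\varepsilon).
$$
Dropping the restriction to a ball gives $h_{\rm top}(f)$. By (c) and the variational principle,
$$h_{\rm loc}(f)\le h_{\rm top}(f)\le\log\lambda.$$

Fix $n$ and put $T=n+1$. By (3), $f^T$ maps each lap of $W_n$ onto $[c,1]\supset W_n$. Keep every other lap. This leaves $m_n=(M_n+1)/2$ laps at mutual distance at least $\ell_n$.

For each sequence $D_0,\dots,D_{q-1}$ of these laps, taking successive preimages gives a point $x$ with $f^{iT}(x)\in D_i$ for $i<q$ and $f^{qT}(x)\in W_n$. The resulting $m_n^q$ points are $(qT,\delta)$-separated for every $\delta<\ell_n$. Hence
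$$
h_{\rm top}(f)\ge\frac{\log m_n}{n+1},
$$
and the right side tends to $\log\lambda$ as $n\to\infty$.

The same points give the local entropy. Let $g\colon[0,1]\to[0,c]$ be the inverse of $f|_{[0,c]}$. At each time before $qT$, all the chosen orbits lie in the same one of the intervals $W_n,g(W_n),\dots,g^n(W_n)$. Since $g(x)=x/\Lambda$ on $[0,c]$, these intervals have length at most $\max(|W_n|,|g(W_n)|)$. This tends to $0$, by uniform continuity of $g$.

So for any $\varepsilon>0$, all large $n$ and all $q$, the chosen points lie in one $d_{qT}$-ball of radius $\varepsilon$. Therefore $h_{\rm loc}(f)\ge\log\lambda$, which proves (d). ∎

## 6. The circle

By (a), the formula $F(x+k)=f(x)+k$, for $x\in[0,1]$ and $k\in\mathbb Z$, defines a $C^r$ map of $\mathbb R$. It induces a $C^r$ map $\bar f$ of $\mathbb R/\mathbb Z$, which is mixing by (b).

As in Section 4, every invariant probability measure of $\bar f$ is a convex combination of the Dirac mass at $0$ and an invariant measure carried by $X$. On $X$ the maps $\bar f$ and $f$ coincide, so (c) holds for $\bar f$. Section 5 applies unchanged, because $|W_n|<\frac12$ and so distances within $W_n$ are the same on the circle. Thus (d) holds for $\bar f$ as well. This completes the proof of the theorem. ∎

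## 7. Two consequences

The remaining conclusions of [14] follow at once.

**Sharpness.** By (a), the quantity $R(f)=\inf_k\|(f^k)'\|_\infty^{1/k}$ equals $\lambda^r$. Hence
$$
h_{\rm top}(f)=h_{\rm loc}(f)=\tfrac1r\log R(f)=\tfrac1r\log\|f'\|_\infty .
$$
So Buzzi's bound $h_{\rm loc}(f)\le\frac1r\log R(f)$ from [3] is attained, and the strict inequality in Burguet's theorem [2] cannot be relaxed.

**Loss of entropy at $\delta_0$.** Every invariant probability measure satisfies
$$h_\mu(f)\le\log\lambda-\mu([c,1])\log2.$$
Indeed, both sides are affine in $\mu$, and the inequality holds for $\delta_0$, for $\delta_1$ and, by (7), for measures carried by $X$.

Thus $h_{\mu_k}(f)\to\log\lambda$ forces $\mu_k([c,1])\to0$. Since $[a_{n+1},a_n]\subset f^{-n}([c,1])$ for every $n$, it follows that $\mu_k\to\delta_0$ weakly. The defect of upper semicontinuity of entropy at $\delta_0$ is therefore exactly $\log\lambda=h_{\rm loc}(f)$.
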